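\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\la}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Cells in free products and semicontinuity]{Kazhdan--Lusztig cells in free products and the semicontinuity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e's \emph{semicontinuity conjecture} predicts that the Kazhdan--Lusztig cells of a Coxeter group at a critical choice of parameters are the smallest sets that are unions of cells for all nearby generic choices. We show that the conjecture is false for one-sided cells. We describe the left cells of a free product of weighted Coxeter groups by means of elements called \emph{stubs}, and we exhibit a group of rank 6, with two conjugacy classes of generators, in which one equal-parameter left cell meets infinitely many of the predicted cells. The same description disproves a conjecture of Belolipetsky and Gunnells on distinguished involutions.
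\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank. Kazhdan and Lusztig \cite{KL} used a canonical basis of the Hecke algebra to divide $W$ into left, right and two-sided cells. Lusztig extended the construction to Hecke algebras with unequal parameters, where each conjugacy class of generators carries its own weight; see \cite{Lusztig}. The cells depend on the weights, and the semicontinuity conjecture of Bonnaf\'e \cite{BonnafeSC,BonnafeBook} proposes a precise law for this dependence. The goal of this paper is to disprove that conjecture.

We state the conjecture for left cells and two parameters. Suppose that $S=S_1\sqcup S_2$ and that no element of $S_1$ is conjugate to an element of $S_2$. Give $S_1$ the weight $a$ and $S_2$ the weight $b$, where $a,b$ are positive integers. The partition of $W$ into left cells depends only on $\theta=b/a$, and we denote it by $\call_\theta$.

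\begin{conj}[Bonnaf\'e \cite{BonnafeSC}]\label{conj:sc}
There are rational numbers $0<\theta_1<\dots<\theta_m$ with the following properties, where $\theta_0=0$ and $\theta_{m+1}=\infty$.
\begin{enumerate}
\item[(a)] The partition $\call_\theta$ is constant on each interval $\theta_i<\theta<\theta_{i+1}$.
\item[(b)] If $\theta_{i-1}<\theta<\theta_i<\theta'<\theta_{i+1}$, then $\call_{\theta_i}$ is the finest common coarsening of $\call_\theta$ and $\call_{\theta'}$.
\end{enumerate}
\end{conj}

The general form of the conjecture replaces the numbers $\theta_i$ by finitely many rational hyperplanes in the space of all weight functions. It implies Conjecture \ref{conj:sc} when $S_1$ and $S_2$ are single conjugacy classes.

Let us recall some of the evidence. The conjecture agrees with the cells found for all parameters in dihedral groups \cite{Lusztig}, in type $F_4$ \cite{GeckF4}, and in the affine Weyl groups of rank 2 \cite{GuilhotRank2}. Outside the finite and affine types, cells with unequal parameters have been studied for universal Coxeter groups \cite{ShiYang}, for groups with complete Coxeter diagram \cite{Xie}, and for hyperbolic groups of rank 3 \cite{GaoXie}. Lusztig's $\la$-function is now known to be bounded in every finite rank \cite{ChenHu}. To our knowledge, none of this work has produced a counterexample.

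Our approach comes from the paper \cite{GreenXu} of Green and Xu, which treats equal parameters and groups with finitely many elements of $\la$-value 2. They show that each such element ends in a canonical short element, its right \emph{stub}, and that the stub determines the left cell. We find stubs that play this role for arbitrary $\la$-values and weights in a free product $W=U_1*U_2$.

An element $w\ne1$ of $W$ is uniquely an alternating product of nonidentity elements of $U_1$ and $U_2$, called its \emph{syllables}. We call the last syllable of maximal $\la$-value the \emph{pivot} of $w$, and the product of the later syllables the \emph{tail}. The \emph{stub} of $w$ is the pivot followed by the tail. We assume that the factors are \emph{admissible}, meaning that they satisfy three of Lusztig's conjectures on the $\la$-function (Definition \ref{def:admissible}). This is known for every factor that we use.

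\begin{thm}\label{thm:main1}
Let $W$ be the free product of two admissible weighted Coxeter groups.
\begin{enumerate}
\item \textup{Syllables determine $\la$-values (Theorem \ref{thm:a}):}\\
The $\la$-value of an element is the largest $\la$-value of its syllables.
\item \textup{Stubs determine left cells (Theorem \ref{thm:cells}):}\\
Two nonidentity elements lie in the same left cell if and only if their tails are equal and their pivots lie in the same left cell of the same factor.
\item \textup{Stubs yield the distinguished involutions (Theorem \ref{thm:duflo}):}\\
The nonidentity distinguished involutions are the elements $y\inv dy$, where $dy$ is a stub whose pivot $d$ is distinguished in its factor.
\end{enumerate}
\end{thm}

The position of the pivot depends on the weights. Suppose that the $\la$-value of a syllable $z$ reaches that of a syllable $k$ at one ratio $\theta$, but is smaller on \emph{both} sides of that ratio. Then $kz$ and $z$ share a left cell at $\theta$, and no nearby ratio detects this. The Weyl group $B_3$ contains such an element $z$, and it leads to our main result.

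\begin{thm}\label{thm:main2}
Conjecture \ref{conj:sc} is false, and so is its general form.
\begin{enumerate}
\item \textup{Semicontinuity fails at equal parameters (Theorem \ref{thm:free}):}\\
The free product of the Weyl groups $B_3$ and $B_2$, with a suitable partition $S=S_1\sqcup S_2$, has pairwise disjoint subsets $X_0,X_1,\dots$ with the following properties. Each $X_n$ is a union of left cells whenever $0<\theta<2$ and $\theta\neq1$. For $\theta=1$, a single left cell meets every $X_n$.
\item \textup{Two conjugacy classes suffice (Theorem \ref{thm:twoclasses}):}\\
Such subsets also exist in an irreducible Coxeter system of rank 6 in which $S_1$ and $S_2$ are single conjugacy classes.
\end{enumerate}
\end{thm}

Taking inverses gives counterexamples for right cells. We make no claim about the two-sided version of the conjecture, and our groups are neither finite nor affine.

Theorem \ref{thm:main1} has a second application. Belolipetsky and Gunnells \cite{BG} conjectured a recursive rule for producing distinguished involutions. Combining Part (3) with an example of Shi \cite{Shi}, we show in Corollary \ref{cor:BG} that the rule can fail.

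Let us indicate where the methods come from. We take the idea of a stub from \cite{GreenXu}, together with the observation that gluing a stub to its inverse should give a distinguished involution. We use no theorem of that paper, since its star operations need not preserve cells when the weights are unequal. In their place we estimate degrees in the quotient of the Hecke algebra by the cells of large $\la$-value, a technique due to Xie \cite{Xie}. Our construction of left ideals is in the spirit of the induction theorems of Geck \cite{GeckInduction} and Guilhot \cite{GuilhotInduction}. The closest earlier descriptions of cells are those for weighted universal Coxeter groups \cite{ShiYang} and for right-angled polygon groups \cite{Belolipetsky}. The one deep input to Theorem \ref{thm:main2} is Geck's computer-assisted proof of Lusztig's conjectures in type $F_4$ \cite{GeckP}.

The paper is arranged as follows. Section \ref{sec:background} collects the background. Section \ref{sec:stubs} derives Theorem \ref{thm:main1} from a set of degree estimates, Proposition \ref{prop:estimates}. Section \ref{sec:counter} contains the counterexamples. We postpone the proof of Proposition \ref{prop:estimates} to Section \ref{sec:estimates}.

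\section{Background}\label{sec:background}

We fix notation for weighted Coxeter systems and their cells, following \cite{Lusztig}, and we record the results that we quote.

\subsection{Weighted Coxeter systems}
Let $(W,S)$ be a Coxeter system with $S$ finite, Coxeter matrix $m(s,t)$, length function $l$ and Bruhat order $\le$. We write $w=w_1\cdot w_2$ when $w=w_1w_2$ and the lengths add. For $J\subseteq S$, let $W_J$ be the parabolic subgroup generated by $J$, and let $W^J$ be the set of shortest elements in the cosets $wW_J$. If $W_J$ is finite, then $w_J$ denotes its longest element.

A \emph{weight function} $L$ assigns a positive integer to each generator, and takes equal values on conjugate generators. It extends to $W$ by summing along reduced words. Put $\cala=\Z[v,v\inv]$ and $\cala_{<0}=v\inv\Z[v\inv]$, and set $\deg0=-\infty$. The Hecke algebra $H$ has an $\cala$-basis $\{T_w\}$, with
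\[
T_xT_y=T_{x\cdot y},\qquad (T_s-v^{L(s)})(T_s+v^{-L(s)})=0\quad(s\in S).
\]
The \emph{bar involution} is the ring automorphism given by $\overline v=v\inv$ and $\overline{T_s}=T_s\inv$. The element $\overline{T_w}-T_w$ is a combination of the $T_y$ with $y<w$. The \emph{Kazhdan--Lusztig basis} consists of the unique bar-invariant elements
\[
C_w=\sum_{y\le w}p_{y,w}T_y,\qquad p_{w,w}=1,\qquad p_{y,w}\in\cala_{<0}\quad(y<w).
\]
For $w\in W_J$, the element $C_w$ is the same whether it is computed in $W_J$ or in $W$.

\subsection{Cells and the $\la$-function}
Write $C_xC_y=\sum_zh_{x,y,z}C_z$. The preorder $\le_L$ is generated by the relations $z\le_Ly$ for $h_{x,y,z}\ne0$. The preorder $\le_{LR}$ is generated by the relations $z\le_{LR}x$ and $z\le_{LR}y$ for $h_{x,y,z}\ne0$. \emph{Left cells} are the classes of the equivalence relation $\sim_L$ attached to $\le_L$. Set
\[
\la(z)=\sup_{x,y\in W}\deg h_{x,y,z},\qquad \Delta(z)=-\deg p_{1,z}.
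\]
An element $z$ is \emph{distinguished} if $\la(z)=\Delta(z)$.

\begin{prop}\label{prop:facts}
The following hold in every weighted Coxeter system.
\begin{enumerate}
\item The coefficient of $T_1$ in $T_xT_y$ is $\delta_{xy,1}$.
\item If $w=u\cdot x\cdot u'$, then $w\le_{LR}x$. If also $u'=1$, then $w\le_Lx$. Moreover, $\la(w)>0$ for all $w\neq1$.
\item Suppose that $L=l$. If $x<w$, $l(x)=l(w)-1$, and some $s\in S$ satisfies $sx<x$ and $sw>w$, then $x\le_Lw$.
\item If $W_J$ is finite, then $C_{w_J}=\sum_{x\in W_J}v^{L(x)-L(w_J)}T_x$, and $C_{w_J}T_x=v^{L(x)}C_{w_J}$ for $x\in W_J$. Hence $\la(w_J)\ge L(w_J)=\Delta(w_J)$. The set $\{w_J\}$ is a left cell of $W_J$.
\item If $x\sim_Lx'$ in $W_J$ and $y$ is the shortest element of $W_Jy$, then $xy\sim_Lx'y$ in $W$.
\item If $\Gamma$ is a left cell of $W_J$, then $W^J\Gamma$ is a union of left cells of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
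Parts (1)--(5) are in \cite{Lusztig}: see Chapter 10 for (1), Chapter 6 for (2) and (3), Chapters 8 and 12 for (4), and Proposition 9.11 for (5). Part (6) is the main theorem of \cite{GeckInduction}.
\end{proof}

\begin{definition}\label{def:admissible}
A weighted Coxeter group is \emph{admissible} if the following hold for all of its elements $x,y,z$.
\begin{enumerate}
\item[(A1)] We have $\la(z)\le\Delta(z)$.
\item[(A2)] If $z\le_{LR}y$, then $\la(z)\ge\la(y)$.
\item[(A3)] If $\deg h_{x,y,z}=\la(z)$, then $y\sim_Lz$.
\end{enumerate}
\end{definition}

These conditions are P1, P4 and part of P8 in the list P1--P15 of \cite[\S14.2]{Lusztig}. Condition (A1) implies that $\la$ takes finite values and that $\la(1)=0$.

\begin{prop}\label{prop:admissible}
The Weyl groups $B_2$ and $B_3$ are admissible for every weight function. Finite dihedral groups and affine Weyl groups are admissible for $L=l$.
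\end{prop}

\begin{proof}
For the second statement see \cite[Chapter 15]{Lusztig}. Geck \cite{GeckP} proved P1--P15 in type $F_4$ for all weight functions, and every weighted group of type $B_2$ or $B_3$ is a parabolic subgroup $W_J$ of a weighted group $W$ of type $F_4$. Property P12 says that the $\la$-function of $W_J$ is the restriction of that of $W$, so (A1) and (A2) pass to $W_J$. By Proposition \ref{prop:facts}.(6), elements of $W_J$ in the same left cell of $W$ are in the same left cell of $W_J$. Hence (A3) passes to $W_J$ as well.
\end{proof}

\begin{lemma}\label{lem:d}
Let $k$ be an element of an admissible group. Then some $d\sim_Lk$ satisfies $\deg h_{k\inv,k,d}=\la(d)=\la(k)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:facts}.(1), the coefficient of $T_1$ in $C_{k\inv}C_k$ lies in $1+\cala_{<0}$. This coefficient equals $\sum_dh_{k\inv,k,d}\,p_{1,d}$, so $\deg h_{k\inv,k,d}\ge\Delta(d)\ge\la(d)$ for some $d$. Equality holds by the definition of $\la$. Now apply (A3) and (A2).
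\end{proof}

\subsection{Free products}\label{sec:freeproducts}
The free product $W=U_1*U_2$ of two weighted Coxeter groups is the weighted Coxeter group in which $m(s,t)=\infty$ for generators $s,t$ of different factors. No braid relation involves both factors. Thus, if $w$ has syllables $w_1,\dots,w_n$, then $w=w_1\cdot\ldots\cdot w_n$ and $T_w=T_{w_1}\cdots T_{w_n}$. In particular, if $U$ is a factor and $y$ does not begin with a syllable from $U$, then $y$ is the shortest element of $Uy$.

For $x$ in a factor, $\la(x)$ will be computed in that factor. We put
\[
\alpha(w)=\max_{1\le i\le n}\la(w_i),\qquad \alpha(1)=0,
\]
and we write $W_N=\{w:\alpha(w)=N\}$ and $W_{\le N}=\{w:\alpha(w)\le N\}$.

\section{Left cells via stubs}\label{sec:stubs}

In this section $W$ is the free product of two admissible weighted Coxeter groups. Our main results are Theorems \ref{thm:a}, \ref{thm:cells} and \ref{thm:duflo}.

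\subsection{Stubs and degrees}

\begin{definition}\label{def:stub}
Let $w\ne1$. The \emph{pivot} of $w$ is its last syllable $k$ with $\la(k)=\alpha(w)$. Cutting the sequence of syllables at the pivot gives the \emph{stub decomposition} $w=u\cdot k\cdot y$. We call $y$ the \emph{tail} and $ky$ the \emph{stub} of $w$. Two stubs $ky$ and $k'y'$ are \emph{equivalent} if $y=y'$ and $k,k'$ lie in the same left cell of the same factor.
\end{definition}

Note that $\alpha(u)\le\la(k)$ and $\alpha(y)<\la(k)$.

\begin{example}
Let $W=\langle s\rangle*\langle t\rangle$ be the infinite dihedral group. If $L(s)=L(t)$, then the stubs are $s$ and $t$. If $L(s)<L(t)$, then they are $s$, $t$ and $ts$. In both cases Theorem \ref{thm:cells} recovers the left cells listed in \cite[Chapter 8]{Lusztig}.\end{example}

We will study $W_N$ in the quotient algebra described by the next proposition. Its proof, given in Section \ref{sec:estimates}, uses only Section \ref{sec:background}.

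\begin{prop}\label{prop:estimates}
Let $N\ge0$ be an integer.
\begin{enumerate}
\item The elements $C_w$ with $\alpha(w)>N$ span a two-sided ideal $I$ of $H$.
\item Let $t_w$ and $c_w$ be the images of $T_w$ and $C_w$ in $Q=H/I$. Then $\{t_x:x\in W_{\le N}\}$ is a basis of $Q$. For any $w\in W$, the expansion of $t_w$ in this basis involves only elements $x$ with $l(x)\le l(w)$. If $w$ lies in a factor, then so do these elements.
\end{enumerate}
For $h=\sum_{x\in W_{\le N}}\lambda_xt_x$, put $\deg h=\max_x\deg\lambda_x$ and $\eps(h)=\lambda_1$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $w\in W_{\le N}$, then $\deg(c_w-t_w)<0$ and $\deg(\eps(c_w)-p_{1,w})<-N$.
\item If $x,y\in W_{\le N}$, then $\deg(t_xt_y)\le N$, with strict inequality when $\alpha(y)<N$. Moreover, $\eps(t_xt_y)\in\delta_{xy,1}+\cala_{<0}$.
\end{enumerate}
\end{prop}

Part (2) gives a rule for multiplying in $Q$. Let $w=u\cdot x$ and $w'=x'\cdot u'$ lie in $W_{\le N}$, where the last syllable $x$ of $w$ and the first syllable $x'$ of $w'$ belong to the same factor. If $t_xt_{x'}=\sum_z\lambda_zt_z$, then
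\begin{equation}\label{eq:product}
t_wt_{w'}=\lambda_1\,t_ut_{u'}+\sum_{z\ne1}\lambda_z\,t_{uzu'}.
\end{equation}

\begin{corollary}\label{cor:leading}
Keep the notation of Proposition \ref{prop:estimates}.
\begin{enumerate}
\item If $w'\le_{LR}w$, then $\alpha(w')\ge\alpha(w)$.
\item If $h\in Q$ has degree at most $n$, then so do its coordinates in the basis $\{c_z:z\in W_{\le N}\}$, and $v^nc_z$ and $v^nt_z$ have the same coefficient in $h$. In particular, a bar-invariant element of negative degree is zero.
\item If $x,y,z\in W_{\le N}$, then $\deg h_{x,y,z}\le N$. The coefficient of $v^N$ in $h_{x,y,z}$ equals the coefficient of $v^Nt_z$ in $t_xt_y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{prop:estimates}.(1), applied for all $N$. The matrix relating the two bases of $Q$ is unitriangular for length, with off-diagonal entries in $\cala_{<0}$, and so is its inverse. This proves (2). By Proposition \ref{prop:estimates}.(4) we have $\deg(hh')\le\deg h+\deg h'+N$ for all $h,h'\in Q$. Hence $\deg(c_xc_y-t_xt_y)<N$, and (3) follows from (2).
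\end{proof}

\begin{thm}\label{thm:a}
The $\la$-function of $W$ equals $\alpha$.
\end{thm}

\begin{proof}
Let $w\in W_N$. If $h_{x,y,w}\ne0$, then $x,y\in W_{\le N}$ and $\deg h_{x,y,w}\le N$ by Corollary \ref{cor:leading}. It remains to attain the degree $N$, and we may assume that $w\neq1$.

Let $w=u\cdot k\cdot y$ be the stub decomposition. Choose $x,x'$ in the factor of $k$ with $\deg h_{x,x',k}=N$. They have $\la$-value at most $N$ by (A2), and neither equals $1$ because $N>0$. Expand $t_{ux}t_{x'y}$ by \eqref{eq:product}. The product $t_ut_y$ involves only elements shorter than $w$, so the coefficient of $t_w$ is $\lambda_k$. Two applications of Corollary \ref{cor:leading}.(3) give $\deg\lambda_k=N$ and then $\deg h_{ux,x'y,w}=N$.
\end{proof}

\subsection{Stubs determine left cells}
We first show that the part of an element before its pivot does not affect its left cell.

\begin{prop}\label{prop:tostub}
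Every element $w\ne1$ lies in the same left cell as its stub. Equivalent stubs lie in the same left cell.
\end{prop}

\begin{proof}
The second statement is a case of Proposition \ref{prop:facts}.(5). For the first, let $w=u\cdot k\cdot y\in W_N$ be the stub decomposition, and choose $d$ in the factor of $k$ as in Lemma \ref{lem:d}. Then $w\le_Lky\sim_Ldy$, so it suffices to prove that $dy\le_Lw$.

Let $u_1,\dots,u_m$ be the syllables of $u$, and expand $t_{(uk)\inv}t_w$ by applying \eqref{eq:product} repeatedly. In each of the first $m$ steps, the terms with $z\ne1$ have more syllables than $dy$. The coefficient of $t_{dy}$ is therefore
\[
\lambda_d\prod_{i=1}^m\eps(t_{u_i\inv}t_{u_i}),
\]
where $\lambda_d$ is the coefficient of $t_d$ in $t_{k\inv}t_k$. Here $\deg\lambda_d=N$ by Corollary \ref{cor:leading}.(3), and the other factors lie in $1+\cala_{<0}$. Thus $v^Nt_{dy}$ occurs in $t_{(uk)\inv}t_w$.

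Replacing $t_w$ by $c_w$ changes the product by an element of degree less than $N$. By Corollary \ref{cor:leading}.(2), the element $c_{dy}$ occurs in $t_{(uk)\inv}c_w$. Hence $dy\le_Lw$.
\end{proof}

To separate inequivalent stubs, we construct left ideals of $Q$. Fix $N\ge1$. For $w\in W_N$ with stub decomposition $u\cdot k\cdot y$, define
\[
e_w=t_uc_kt_y.
\]

\begin{lemma}\label{lem:e}
The element $e_w-t_w$ has negative degree, and it involves only basis elements shorter than $w$. Moreover, $\eps(e_w)=\eps(c_k)\eps(t_ut_y)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:estimates}, we have $c_k=t_k+\sum_{x\neq1}\lambda_xt_x+\eps(c_k)t_1$, where $\lambda_x\in\cala_{<0}$ and $x$ runs over shorter elements in the factor of $k$ with $\la(x)\le N$. Therefore
\[
e_w=t_w+\sum_{x\ne1}\lambda_xt_{uxy}+\eps(c_k)\,t_ut_y.
\]
We have $\deg\eps(c_k)\le-N$ by (A1) and Proposition \ref{prop:estimates}.(3). We have $\deg(t_ut_y)<N$ because $\alpha(y)<N$. All the assertions follow.
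\end{proof}

\begin{lemma}\label{lem:span}
Let $k$ be an element of a factor $U$ with $\la(k)\ge N$, and let $y\in W$.
\begin{enumerate}
\item Suppose that $\la(k)=N$ and that $ky$ is a stub with tail $y$. Then $Qc_kt_y$ lies in the span of those $e_w$ for which $w$ has tail $y$ and pivot $k'\le_Lk$ in $U$.
\item In all cases, $Qc_kt_y$ lies in the span of those $e_w$ for which the tail of $w$ has length at most $l(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $Q$ is spanned by the products $t_ut_x$, where $x\in U$ and $u\in W_{\le N}$ does not end with a syllable from $U$. The product $t_xc_k$ is a combination of elements $c_{k'}$ with $k'\le_Lk$ in $U$. These satisfy $\la(k')\ge N$ by (A2). If $\la(k')>N$, then $c_{k'}=0$. Otherwise $t_uc_{k'}t_y=e_{uk'y}$.

(2) We use induction on $l(y)$, for all $k$ at once. We may assume that $\la(k)=N$, since otherwise $c_k=0$. There are three cases.

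If $y$ begins with a syllable $y_1\in U$, then $c_kt_{y_1}$ is a combination of elements $c_{k'}$ with $k'\in U$ and $\la(k')\ge N$, and induction applies.

If $y=y'\cdot k'\cdot y''$ for a syllable $k'$ with $\la(k')\ge N$, then $T_y-T_{y'}C_{k'}T_{y''}$ is a combination of elements $T_g$ with $l(g)<l(y)$. Thus $Qc_kt_y$ lies in the sum of $Qc_{k'}t_{y''}$ and the spaces $Qc_kt_g$, and induction applies again.

In the remaining case $ky$ is a stub with tail $y$, and we use (1).
\end{proof}

For a stub $ky\in W_N$, let $P(ky)$ be the set of $w\in W_N$ that satisfy one of the following conditions:
\begin{itemize}
\item the tail of $w$ is shorter than $y$;
\item the tail of $w$ is $y$, and its pivot $k'$ lies in the factor of $k$ and satisfies $k'\le_Lk$ there.
\end{itemize}

\begin{prop}\label{prop:ideal}
Let $P=P(ky)$. Then $\{c_w:w\in P\}$ spans a left ideal of $Q$, and
\begin{equation}\label{eq:ce}
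c_w\in e_w+\sum_{x\in P,\ l(x)<l(w)}\cala_{<0}\,e_x\qquad(w\in P).
\end{equation}
\end{prop}

\begin{proof}
Let $M$ be the span of $\{e_w:w\in P\}$. It is a left ideal by Lemma \ref{lem:span}.(1). If $w\in P$ has stub $k'y'$, then
\[
\overline{e_w}\in Qc_{k'}\overline{t_{y'}}\subseteq Qc_{k'}t_{y'}+\sum_{l(g)<l(y')}Qc_{k'}t_g\subseteq M
\]
by Lemma \ref{lem:span}. Thus $M$ is stable under the bar involution.

It suffices to prove \eqref{eq:ce}, and we do so by induction on $l(w)$. The element $\overline{e_w}-e_w$ lies in $M$ and involves only basis elements shorter than $w$. By Lemma \ref{lem:e} and induction, it equals $\sum_x\lambda_xc_x$, where $x\in P$ and $l(x)<l(w)$. Applying the bar involution gives $\overline{\lambda_x}=-\lambda_x$, so $\lambda_x=\mu_x-\overline{\mu_x}$ for some $\mu_x\in\cala_{<0}$.

The element $e_w+\sum_x\mu_xc_x$ is then bar-invariant, and its difference from $c_w$ has negative degree. It equals $c_w$ by Corollary \ref{cor:leading}.(2). Applying the induction hypothesis to each $c_x$ yields \eqref{eq:ce}.
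\end{proof}

\begin{thm}\label{thm:cells}
Two nonidentity elements of $W$ lie in the same left cell if and only if their stubs are equivalent. The set $\{1\}$ is a left cell.
\end{thm}

\begin{proof}
The ``if'' direction is Proposition \ref{prop:tostub}. Suppose that $w\sim_Lw'$. By Corollary \ref{cor:leading}.(1), the function $\alpha$ takes a single value $N$ along the chains of generating relations that give $w\le_Lw'\le_Lw$. If $N=0$, then $w=w'=1$.

Otherwise, let $ky$ and $k'y'$ be the stubs of $w$ and $w'$. Since $w\in P(ky)$, Proposition \ref{prop:ideal} gives $w'\in P(ky)$. Likewise $w\in P(k'y')$. It follows that $l(y)=l(y')$, then that $y=y'$, and finally that $k\le_Lk'\le_Lk$ in a common factor.
\end{proof}

\subsection{Distinguished involutions}

\begin{thm}\label{thm:duflo}
An element with stub decomposition $w=u\cdot k\cdot y$ is distinguished if and only if $k$ is distinguished in its factor and $u=y\inv$.
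\end{thm}

\begin{proof}
Let $N=\alpha(w)$, and write $\equiv$ for congruence modulo terms of degree less than $-N$. By Lemma \ref{lem:e}, Proposition \ref{prop:estimates} and (A1), we have $\eps(e_w)\equiv\delta_{uy,1}\,p_{1,k}$. The same argument shows that $\deg\eps(e_x)\le-N$ for all $x\in W_N$. Equation \eqref{eq:ce} now gives
\[
p_{1,w}\equiv\eps(c_w)\equiv\eps(e_w)\equiv\delta_{uy,1}\,p_{1,k}.
\]
Thus $\Delta(w)=N$ exactly when $uy=1$ and $\Delta(k)=N$. The result follows from Theorem \ref{thm:a}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We now let the weights vary. We first study one element of $B_3$, and then use it to prove Theorem \ref{thm:main2}.

\subsection{An element of $B_3$}
Let $U_1$ be the Weyl group $B_3$ with generators $t,s_1,s_2$, where
\[
m(t,s_1)=4,\qquad m(s_1,s_2)=3,\qquad m(t,s_2)=2.
\]
Put $L(s_1)=L(s_2)=a$ and $L(t)=b$, and let
\[
z=s_1s_2s_1ts_1s_2.
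\]

\begin{prop}\label{prop:z}
If $0<b<2a$ and $b\ne a$, then $\la(z)\le4a-|a-b|$. If $b=a$, then $\la(z)\ge4a$.
\end{prop}

\begin{proof}
Assume that $0<b<2a$. We compute $C_z$. Let $J=\{s_1,s_2\}$ and
\[
E=T_{s_1s_2}+v^{-a}T_{s_1}+v^{-2a},
\]
so that $C_{w_J}=C_{s_2}E$. Since $t$ commutes with $s_2$, we have
\[
C_{w_J}C_tC_{w_J}=(v^a+v^{-a})\,C_{w_J}C_tE.
\]
Hence $C_{w_J}C_tE$ is bar-invariant. As $C_t=T_t+v^{-b}$, Proposition \ref{prop:facts}.(4) gives
\[
C_{w_J}C_tE=C_{w_J}T_tE+(v^{2a-b}+v^{-b}+v^{-2a-b})\,C_{w_J}.
\]
Each of $t$, $ts_1$ and $ts_1s_2$ is the shortest element of its coset $W_Jw$. So $C_{w_J}T_tE$ is $T_z$ plus an $\cala_{<0}$-combination of elements $T_x$ with $1\ne x<z$. Subtracting the bar-invariant element $(v^{2a-b}+v^{b-2a})C_{w_J}$, we obtain
\[
C_z=C_{w_J}T_tE+(v^{-b}-v^{b-2a}+v^{-2a-b})\,C_{w_J}.
\]
Consequently,
\[
p_{1,z}=v^{-3a}(v^{-b}-v^{b-2a}+v^{-2a-b}).
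\]
If $b\ne a$, then $\Delta(z)=3a+\min(b,2a-b)=4a-|a-b|$. The first assertion follows from (A1).

For the second assertion, we may rescale the weights and assume that $L=l$. We have $z=s_1\cdot y$ with $y=s_2s_1ts_1s_2$. The element $y$ has a unique reduced word, so it is the shortest element of $\langle t,s_1\rangle y$. It follows that $s_1z<z<tz<s_1tz$, and Proposition \ref{prop:facts}.(3) gives $z\le_Ltz$. The braid relations give
\[
tz=t(s_2s_1s_2)ts_1s_2=s_2ts_1t(s_2s_1s_2)=s_2\cdot ts_1ts_1\cdot s_2s_1.
\]
Therefore $z\le_{LR}ts_1ts_1$, and $\la(z)\ge\la(ts_1ts_1)\ge4$ by (A2) and Proposition \ref{prop:facts}.(4).
\end{proof}

\subsection{Failure of semicontinuity}
Let $U_2$ be the Weyl group $B_2$ with generators $r_1,r_2$. Let $W=U_1*U_2$, and put
\[
S_1=\{s_1,s_2,r_1,r_2\},\qquad S_2=\{t\}.
\]
Both factors are admissible for all weights by Proposition \ref{prop:admissible}. Let $k=r_1r_2r_1r_2$ be the longest element of $U_2$. By (A1) and Proposition \ref{prop:facts}.(4), we have $\la(k)=4a$ and $\la(r_1)=a$.

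For $n\ge0$, set
\[
x_n=kz(r_1z)^n,
\]
and let $X_n$ be the set of elements of $W$ whose sequence of syllables ends with the sequence of syllables of $x_n$. In an element of $X_n$, the last syllable equal to $k$ is followed by exactly $2n+1$ syllables. The sets $X_n$ are therefore pairwise disjoint.

\begin{thm}\label{thm:free}
The group $W$ has the following properties.
\begin{enumerate}
\item If $0<\theta<2$ and $\theta\ne1$, then each $X_n$ is a union of left cells.
\item If $\theta=1$, then every $x_n$ lies in the left cell of $z$.
\item Conjecture \ref{conj:sc} fails for $W$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $w\in X_n$ and $w'\sim_Lw$. By Proposition \ref{prop:z}, the last $2n+1$ syllables of $w$ have $\la$-value less than $\la(k)$. The pivot of $w$ is thus the syllable $k$ that precedes them, or an earlier syllable. By Theorem \ref{thm:cells}, the elements $w$ and $w'$ have the same tail.

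If the pivot is an earlier syllable, then the common tail ends with the syllables of $x_n$, so $w'\in X_n$. Otherwise the common tail is $z(r_1z)^n$. The pivot of $w'$ then equals $k$, because $\{k\}$ is a left cell of $U_2$. Again $w'\in X_n$.

(2) Now $\la(z)\ge\la(k)>\la(r_1)$ by Proposition \ref{prop:z}. The pivot of $x_n$ is its last syllable, so its stub is $z$. The claim follows from Proposition \ref{prop:tostub}.

(3) Suppose that the conjecture holds. If $1$ is not one of the numbers $\theta_i$, then $\call_1=\call_\theta$ for all $\theta$ close to $1$. If it is, then $\call_1$ is the finest common coarsening of $\call_\theta$ and $\call_{\theta'}$ for all $\theta<1<\theta'$ close to $1$. In either case, Part (1) shows that $X_0$ is a union of blocks of $\call_1$. This contradicts Part (2), since $x_0\in X_0$ and $x_1\notin X_0$.
\end{proof}

The set $S_1$ is a union of three conjugacy classes of generators. The general form of the conjecture allows their weights to vary independently, so it needs one more step. Let $(W',S')$ be the Coxeter system obtained by adding a generator $r_0$ with
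\[
m(r_0,s_2)=m(r_0,r_1)=m(r_0,r_2)=3,\qquad m(r_0,s_1)=m(r_0,t)=\infty.
\]
It is irreducible of rank 6. Two generators are conjugate exactly when a path of edges with odd labels joins them. The conjugacy classes in $S'$ are therefore $S_1\cup\{r_0\}$ and $\{t\}$, and every weight function on $W'$ is given by a pair $(a,b)$.

\begin{thm}\label{thm:twoclasses}
There are pairwise disjoint subsets $X_n'$ of $W'$, with $x_n\in X_n'$, for which Parts \textup{(1)--(3)} of Theorem \ref{thm:free} hold. In particular, the general form of the semicontinuity conjecture fails for $W'$.
\end{thm}

\begin{proof}
The group $W$ is the parabolic subgroup of $W'$ generated by $S=S_1\cup S_2$. Put $X_n'=(W')^SX_n$. These sets are pairwise disjoint by the uniqueness of the coset decomposition $W'=(W')^SW$. Part (1) passes from $W$ to $W'$ by Proposition \ref{prop:facts}.(6). Part (2) passes to $W'$ by Proposition \ref{prop:facts}.(5) with $y=1$. The proof of Part (3) is unchanged.
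\end{proof}

\subsection{The Belolipetsky--Gunnells conjecture}
In this subsection $L=l$. Call $g$ a \emph{spherical segment} of $w$ if $w=u\cdot g\cdot u'$ and $g$ lies in a finite parabolic subgroup $W_J$.

Let $d$ be a distinguished involution of a finite parabolic subgroup, with $l(d)\ge2$. Suppose that $x\cdot d\cdot x\inv$ is distinguished and has the same $\la$-value as $d$. Let $s\in S$ be such that $s\cdot xdx\inv\cdot s$ is reduced. Belolipetsky and Gunnells \cite[Conjecture 2.1]{BG} conjectured that $sxdx\inv s$ is distinguished whenever $sxd$ is \emph{rigid at} $d$. Rigidity means that $d$ is a maximal spherical segment of $sxd$, and that no maximal spherical segment in another position has $\la$-value at least $\la(d)$.

Shi \cite{Shi} found an element of the affine Weyl group $\tilde A_{10}$ whose $\la$-value exceeds that of each of its spherical segments. Belolipetsky and Gunnells discuss this example in \cite[\S2]{BG}, where they expect their conjecture to survive it. In a free product it does not.

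\begin{corollary}\label{cor:BG}
Let $m$ be the $\la$-value of Shi's element. Then the above conjecture fails in the free product of $\tilde A_{10}$ and the dihedral group $I_2(m)$.
\end{corollary}

\begin{proof}
Both factors are admissible by Proposition \ref{prop:admissible}. Write Shi's element as $u\cdot g$, with $\la(g)=m$ and $l(g)$ minimal, and write $g=s\cdot x$ with $s\in S$. Then $\la(x\inv)=\la(x)<m$, and every spherical segment of $g$ has $\la$-value less than $m$. Let $d$ be the longest element of $I_2(m)$. It is distinguished, with $\la(d)=m\geq 2$.

The element $xdx\inv$ has pivot $d$. By Theorems \ref{thm:a} and \ref{thm:duflo}, it is distinguished and has $\la$-value $m$. A spherical segment of $gd$ lies in one factor, so it is a segment of $g$ or of $d$. Hence $sxd=gd$ is rigid at $d$.

On the other hand, all three syllables of $gdg\inv$ have $\la$-value $m$. Its stub decomposition is $(gd)\cdot g\inv\cdot1$, so it is not distinguished by Theorem \ref{thm:duflo}.
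\end{proof}

\section{Degree estimates}\label{sec:estimates}

We return to a free product $W$ of two admissible groups, fix $N\ge0$, and prove Proposition \ref{prop:estimates}. We define $I$ by a different spanning set, and identify it with the ideal in Part (1) at the end.

\subsection{Lemmas on the quotient}
For $x$ in a factor, let $B_x=T_x$ if $\la(x)\le N$, and let $B_x=C_x$ otherwise. For $w$ with syllables $w_1,\dots,w_n$, let $B_w=B_{w_1}\cdots B_{w_n}$. Then $B_w-T_w$ is a combination of elements $T_x$ with $l(x)<l(w)$. So $\{B_w\}$ is a basis of $H$ that contains a basis of the Hecke algebra of each factor. Let $I$ be the span of the $B_w$ with $\alpha(w)>N$.

\begin{lemma}\label{lem:I}
The submodule $I$ is a two-sided ideal stable under the bar involution. Part \textup{(2)} of Proposition \ref{prop:estimates} holds for $Q=H/I$.
\end{lemma}

\begin{proof}
Let $h$ lie in the Hecke algebra of a factor $U$, and let $\alpha(w)>N$. Write $w=x\cdot y$, where $x\in U$ and $y$ does not begin with a syllable from $U$. If $hB_x=\sum_{z\in U}\lambda_zB_z$, then $hB_w=\sum_z\lambda_zB_{zy}$. Either $\alpha(y)>N$, or $\la(x)>N$; in the latter case (A2) gives $\la(z)>N$ whenever $\lambda_z\ne0$. In both cases $hB_w\in I$. The argument for right multiplication is symmetric.

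The ideal $I$ is generated by the bar-invariant elements $C_x$ with $x$ in a factor and $\la(x)>N$, so it is bar-stable. Since $B_w=T_w$ for $w\in W_{\le N}$, the last assertion follows from triangularity.
\end{proof}

We may now use $t_w$, $c_w$, $\deg$, $\eps$ and Equation \eqref{eq:product} for this quotient. We begin with estimates inside one factor.

\begin{lemma}\label{lem:factor}
Let $U$ be a factor.
\begin{enumerate}
\item If $x\in U$ and $\la(x)>N$, then $\deg t_x<0$ and $\deg\eps(t_x)<-N$. The expansion of $t_x$ involves only elements of $U$ shorter than $x$.
\item Parts \textup{(3)} and \textup{(4)} of Proposition \ref{prop:estimates} hold for elements of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $c_x=0$, we have $t_x=-\sum_{y<x}p_{y,x}t_y$, and hence
\[
\eps(t_x)=-p_{1,x}-\sum_{y<x,\ \la(y)>N}p_{y,x}\,\eps(t_y).
\]
By (A1), $\deg p_{1,x}\le-\la(x)<-N$. The claims follow by induction on $l(x)$.

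(2) For every $w\in W$ we have
\begin{equation}\label{eq:c}
c_w-t_w=\sum_{y<w}p_{y,w}t_y,\qquad
\eps(c_w)-p_{1,w}=\sum_{y\le w,\ \alpha(y)>N}p_{y,w}\,\eps(t_y).
\end{equation}
Together with (1), this proves Proposition \ref{prop:estimates}.(3) for $w\in U$.

Let $x,y\in U$ have $\la$-value at most $N$, and write $T_xT_y=\sum_{z\in U}f_zC_z$. Each $T_w-C_w$ is an $\cala_{<0}$-combination of Kazhdan--Lusztig basis elements, so $\deg(f_z-h_{x,y,z})<\la(z)$. By (A3) and (A2),
\begin{equation}\label{eq:f}
\deg f_z\le\la(z),\quad\text{with equality only if }\la(z)=\la(y).
\end{equation}
Since $t_xt_y=\sum_{\la(z)\le N}f_zc_z$, we get $\deg(t_xt_y)\le N$, with equality only if $\la(y)=N$.

Finally, modulo $\cala_{<0}$ we have
\[
\eps(t_xt_y)=\sum_{\la(z)\le N}f_z\,\eps(c_z)\equiv\sum_{\la(z)\le N}f_z\,p_{1,z}\equiv\sum_{z\in U}f_z\,p_{1,z}=\delta_{xy,1}.
\]
The first congruence holds because $\deg(\eps(c_z)-p_{1,z})<-N$. The second holds because \eqref{eq:f} and (A1) give $\deg f_z<\la(z)\le\Delta(z)$ when $\la(z)>N$. The last equality is Proposition \ref{prop:facts}.(1).
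\end{proof}

\begin{lemma}\label{lem:products}
Part \textup{(4)} of Proposition \ref{prop:estimates} holds for all $x,y\in W_{\le N}$.
\end{lemma}

\begin{proof}
We use induction on the number of syllables of $x$. If $x=1$ or $y=1$, or if the last syllable of $x$ and the first syllable of $y$ lie in different factors, then $t_xt_y=t_{xy}$ is a basis element and the claim is clear.

Otherwise apply \eqref{eq:product}. By Lemma \ref{lem:factor}, each $\lambda_z$ has degree at most $N$, and less than $N$ if $\alpha(y)<N$. The coefficient $\lambda_1$ lies in $1+\cala_{<0}$ if the two syllables are mutually inverse, and in $\cala_{<0}$ if not. Only the term $\lambda_1t_ut_{u'}$ contributes to $\eps(t_xt_y)$. The induction hypothesis for $t_ut_{u'}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:high}
If $\alpha(w)>N$, then $\deg t_w<0$ and $\deg\eps(t_w)<-N$.
\end{lemma}

\begin{proof}
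We use induction on $l(w)$. Write $w=u\cdot x\cdot u'$, where $x$ is a syllable with $\la(x)>N$, and expand $t_x=\sum_y\lambda_yt_y$ as in Lemma \ref{lem:factor}.(1). Then
\[
t_w=\lambda_1\,t_ut_{u'}+\sum_{y\ne1}\lambda_y\,t_{uyu'},
\]
where $\deg\lambda_1<-N$ and $\deg\lambda_y<0$.

For $y\ne1$, the element $uyu'$ is shorter than $w$ and is not the identity. Either it lies in $W_{\le N}$ or the induction hypothesis applies to it. In both cases $\deg t_{uyu'}\le0$ and $\deg\eps(t_{uyu'})<-N$.

Similarly, $t_u$ and $t_{u'}$ have degree at most $0$. Lemma \ref{lem:products} then gives $\deg(t_ut_{u'})\le N$ and $\deg\eps(t_ut_{u'})\le0$. Both inequalities for $t_w$ follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:estimates}}
Parts (2) and (4) are Lemmas \ref{lem:I} and \ref{lem:products}. Part (3) follows from \eqref{eq:c} and Lemma \ref{lem:high}. It remains to show that $I$ is spanned by the $C_w$ with $\alpha(w)>N$.

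Let $\alpha(w)>N$. The element $c_w$ is bar-invariant, and it has negative degree by Lemma \ref{lem:high}. Suppose that $c_w\ne0$, and let $t_x$ be a basis element of maximal length occurring in it. The bar involution is unitriangular for length on the basis of $Q$, so the coefficient of $t_x$ is bar-invariant. This is impossible for a nonzero element of $\cala_{<0}$. Hence $C_w\in I$.

By \eqref{eq:c}, the elements $c_w$ with $w\in W_{\le N}$ are unitriangular with respect to the basis $\{t_w\}$, so they are linearly independent in $Q$. Therefore $I$ is exactly the span of the $C_w$ with $\alpha(w)>N$, which proves Part (1). \qed

\end{document}
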